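\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\bd}{\partial\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\clspan}{\overline{\operatorname{span}}}

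\begin{document}

\title[Boundary product systems of topological $P$-graphs]{Boundary product systems for arbitrary twisted topological $P$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper, source-free topological $k$-graph with a continuous $2$-cocycle has a finite-path product system $X$ and an infinite-path product system $Y$. Armstrong and Brownlowe proved that the Toeplitz algebra of $X$ embeds in that of $Y$, and that their Cuntz--Pimsner algebras coincide. We prove both statements, for Fock algebras and covariance algebras, for every twisted topological $P$-graph over every submonoid $P$ of a group, and we determine when the embedding is onto. For universal Nica--Toeplitz algebras the embedding can fail, and we characterise the countable quasi-lattice ordered groups over which it always holds. Over the braid monoid $B_n^+$, for example, it always holds if and only if $n\le3$.
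\end{abstract}

\maketitle

\section{Introduction}

The higher-rank graphs of Kumjian and Pask \cite{KP} and the topological graphs of Katsura \cite{Kat} have a common generalisation in Yeend's topological $k$-graphs \cite{Yee}. Kumjian, Pask, and Sims \cite{KPS} showed how to twist the $C^*$-algebra of a $k$-graph by a $2$-cocycle, and Renault and Williams \cite{RW} studied topological graphs with degrees in monoids $P$ other than $\N^k$. The $C^*$-algebra of such a graph can be approached through its finite paths, or through the shift maps on its boundary. Each approach leads to a product system in the sense of Fowler \cite{Fow}.

Armstrong and Brownlowe \cite{AB} compared the two. Given a proper, source-free topological $k$-graph $\Lambda$ and a continuous $2$-cocycle, they built a product system $X$ over $C_0(\Lambda^0)$ and a product system $Y$ over $C_0(\Lambda^\infty)$, whose untwisted versions appear in \cite{CLSV} and \cite{Yam}. Their main theorem \cite[Theorem~4.6]{AB} gives an embedding $\NT(X)\to\NT(Y)$ and an isomorphism $\OO(X)\cong\OO(Y)$. Beyond the proper, source-free case, isomorphisms of this kind are known for untwisted finitely aligned discrete $k$-graphs \cite{Bro} and for twisted topological $1$-graphs \cite{KL}. Clark and Fletcher \cite{CF} obtained a related model, with a larger coefficient algebra, for untwisted compactly aligned topological $k$-graphs. All of these results use an alignment condition, which is automatic in rank one.

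In this paper we remove all hypotheses on the graph, and we replace $\N^k$ by an arbitrary submonoid $P$ of a group. The graph may have sources, and need not be proper or compactly aligned. In this generality the relevant algebras are the Fock algebra $\TT(X)$ and Sehnem's covariance algebra $\OO(X)$ \cite{Seh}, which in the setting of \cite{AB} are the algebras used there. We construct a boundary $\bd$ and a product system $Y$ over $C_0(\bd)$. We prove that $\TT(X)$ embeds in $\TT(Y)$, that $\OO(X)\cong\OO(Y)$, and that the embedding is onto exactly when each vertex is the range of only one boundary point. The proof rests on a theorem about arbitrary product systems: the product systems containing $X$ and having the same covariance algebra are precisely those that lie between $X$ and the spectral subspaces of $\OO(X)$.

We then ask whether the embedding survives for the \emph{universal} Nica--Toeplitz algebras over a quasi-lattice ordered group $(G,P)$. It does not always survive, and we find the exact range. It holds for all proper, source-free graphs if and only if $G$ acts amenably on the complement of the boundary in its space of hereditary directed subsets. A similar condition is necessary and sufficient for the class of all compactly aligned graphs. Both conditions hold for the braid monoid $B_3^+$, although it is not amenable in Nica's sense \cite{CL}, and both fail for $B_4^+$.

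Several of our tools come from earlier work. The algebra defining $\bd$ is a topological version of Spielberg's algebra of zigzag sets \cite{Spi}. Enlarging the coefficient algebra inside the core goes back to Pimsner \cite{Pim}, and was done for proper product systems over Ore monoids in \cite{AM}. Computing norms on the vectors that we call settled is Sehnem's technique \cite{Seh,Seh2}. In the last section we use Exel's approximation argument for Fell bundles \cite{Exel}, and Lance's multiplicative-domain argument \cite{Lan} in the way it is applied to crossed products in \cite{BEW}.

Section~\ref{sec:back} contains background. In Section~\ref{sec:graphs} we construct $\bd$, and in Section~\ref{sec:main} we define $X$ and $Y$ and state our two main theorems. Section~\ref{sec:enl} treats arbitrary product systems. The main theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:NT}.

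\section{Background}\label{sec:back}

Throughout, $P$ is a submonoid of a discrete group $G$ with identity $e$.

\subsection{Product systems and their $C^*$-algebras}

A \emph{product system} over $P$ with coefficient algebra $A$ is a semigroup $X=\bigsqcup_{p\in P}X_p$ of $A$-correspondences in which $X_e=A$ multiplies by the module actions, and multiplication induces isomorphisms $X_p\otimes_AX_q\cong X_{pq}$ for all $p,q\in P$. In particular, the left actions $\phi_p$ are nondegenerate. A \emph{representation} is a multiplicative, fibrewise linear map $t$ from $X$ to a $C^*$-algebra with $t(\xi)^*t(\eta)=t(\la\xi,\eta\ra)$ for $\xi,\eta$ in the same fibre. It is \emph{injective} if $t|_A$ is, and it is then isometric on each fibre. We write $L=L_X$ for the representation by left multiplication on $\FF_X=\bigoplus_{n\in P}X_n$, and $\TT(X)$ for the $C^*$-algebra it generates.

For $\xi\in X_p$, give the formal symbols $\xi$ and $\xi^*$ degrees $p$ and $p^{-1}$. A \emph{polynomial of degree $g$} is a linear combination $w$ of words of degree $g$ in these symbols. We write $t(w)$ for its value in a representation $t$, and $C^*(t)_g$ for the closure of the set of these values. Elements of $\TT(X)_g$ map $X_n$ into $X_{gn}$, and kill $X_n$ if $gn\notin P$.

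\begin{definition}
For $n\in P$ and finite $F\subseteq G$, let
\[
P_{n,F}\coloneqq\{m\in P: nm\in gP\text{ for some }g\in F\text{ with }n\notin gP\}.
\]
We call $\xi\in X_n$ \emph{$F$-settled} if $\xi X_m=0$ for all $m\in P_{n,F}$.
\end{definition}

The $F$-settled vectors in $X_n$ form the submodule $X_n^F=X_n\cdot\bigcap_{m\in P_{n,F}}\ker\phi_m$, which shrinks as $F$ grows. If $gn\in P$, then $P_{gn,gF}=P_{n,F}$, and so $\TT(X)_gX_n^F\subseteq X_{gn}^{gF}$. In particular, $X^F\coloneqq\bigoplus_nX_n^F$ is invariant under $\TT(X)_e$. A representation $t$ is \emph{strongly covariant} if
\begin{equation}\label{eq:sc}
\|t(w)\|\le\|L(w)|_{X^F}\|\quad\text{for all polynomials $w$ of degree $e$ and all finite $F\subseteq G$.}
\end{equation}
This is a restatement of \cite[Definition~3.2]{Seh}. The \emph{covariance algebra} $\OO(X)$ is generated by a universal strongly covariant representation $j=j_X$. By \cite[Section~3]{Seh}, $j$ is injective and the subspaces $\OO(X)_g$ form a topological grading. If $P=\N^k$ and the left actions are injective and by compact operators, then $\OO(X)$ is Fowler's Cuntz--Pimsner algebra \cite[Section~4]{Seh}. Applying \eqref{eq:sc} to $w^*w$ shows that $L(w)\mapsto j(w)$ extends to contractions $\TT(X)_g\to\OO(X)_g$ respecting products and adjoints. We denote them by $T\mapsto[T]$.

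\subsection{Quasi-lattice orders}\label{sub:ql}

Write $g\le h$ if $h\in gP$. The pair $(G,P)$ is \emph{quasi-lattice ordered} \cite{Nica} if $P\cap P^{-1}=\{e\}$ and any $g,h\in G$ with a common upper bound have a least one, $g\vee h$. An expression involving $g\vee h$ is read as zero, or as empty, if there is no common upper bound. For $p\le m$ let $\iota_p^m(k)=k\otimes1$ on $X_m\cong X_p\otimes_AX_{p^{-1}m}$, and let $t^{(p)}$ be the homomorphism on $\KK(X_p)$ with $t^{(p)}(\Theta_{\xi,\eta})=t(\xi)t(\eta)^*$. Then $X$ is \emph{compactly aligned} if $k''=\iota_p^{p\vee q}(k)\iota_q^{p\vee q}(k')$ is compact for all $k\in\KK(X_p)$ and $k'\in\KK(X_q)$, and $t$ is \emph{Nica covariant} if always $t^{(p)}(k)t^{(q)}(k')=t^{(p\vee q)}(k'')$. In that case
\begin{equation}\label{eq:wick}
t(X_p)^*t(X_q)\subseteq\clspan\ t(X_{p^{-1}(p\vee q)})t(X_{q^{-1}(p\vee q)})^*.
\end{equation}
The representation $L$ is Nica covariant, and $\NT(X)$ is generated by a universal Nica-covariant representation $i_X$; see \cite[Sections~5 and~6]{Fow}.

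For finite $\vee$-closed sets $F\subseteq P$ containing $e$, the spaces $\mathcal B_F=\sum_{p\in F}i_X^{(p)}(\KK(X_p))$ are $C^*$-algebras \cite[Proposition~2.10]{DKKLL}, and their directed union is dense in $\NT(X)_e$. The Fock representation is injective on $\mathcal B_F$: restrict $\sum_pL^{(p)}(k_p)$ to $X_p$, with $p$ minimal such that $k_p\ne0$. We therefore identify $\NT(X)_g$ with $\TT(X)_g$. The reduced cross-sectional algebra of this Fell bundle is $\TT(X)$, and $\NT(X)=\TT(X)$ if $G$ is amenable \cite{DKKLL,Exel}. Nica covariance consists of identities in degree $e$, so it holds for $j$, and $\OO(X)$ is also a quotient of $\NT(X)$.

Let $\Omega\subseteq\{0,1\}^G$ be the locally compact space of nonempty, hereditary, directed subsets of $G$, with $G$ acting by left translation. The sets $\Omega_g=\{\omega:g\in\omega\}$ are compact and open, $\Omega_g\cap\Omega_h=\Omega_{g\vee h}$, and $\Omega_e$ is Nica's spectrum. Let $\partial\Omega$ be the closure of the set of maximal elements of $\Omega$, and put
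\begin{align*}
\Omega^\circ&\coloneqq\Omega\setminus\partial\Omega,\\
\Omega^\sharp&\coloneqq\{(\omega,K):\omega\in\Omega,\ K\subseteq\Omega\text{ nonempty and compact},\ \omega\subsetneq\omega'\text{ for all }\omega'\in K\}.
\end{align*}
The sets $K$ carry the Vietoris topology. If $G$ is countable, then $\Omega^\circ$ and $\Omega^\sharp$ are second-countable, totally disconnected, locally compact Hausdorff $G$-spaces. Indeed, the part of $\Omega^\sharp$ where $e\in\omega$ is locally closed in the product of $\Omega_e$ with its hyperspace.

We use the following theorem of Anantharaman-Delaroche \cite[Th\'eor\`emes~4.5 and~4.9]{AD}, in which $(g\cdot f)(\sigma)=f(g^{-1}\sigma)$. An action satisfying its conditions is called \emph{amenable}.

\begin{theorem}\label{thm:AD}
Let $G$ act on a locally compact Hausdorff space $\Sigma$, and let $M=C_0(\Sigma)^{**}$. The following are equivalent.
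\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a net of finitely supported maps $a_i\colon G\to C_c(\Sigma)^+$ with $\sum_ha_i(h)^2\le1$ such that, for each $g$, $\sum_h(g^{-1}\cdot a_i(gh))a_i(h)\to1$ uniformly on compact sets.
\item There is a conditional expectation $\ell^\infty(G,M)\to M$ that is equivariant for the diagonal action.
\item $C_0(\Sigma)\rtimes_rG$ is nuclear.
\end{enumerate}
\end{theorem}

\section{Topological $P$-graphs and their boundaries}\label{sec:graphs}

In this section we construct the boundary of an arbitrary topological $P$-graph, and check that it agrees with the usual one when the latter is defined.

\subsection{Graphs and cocycles}

\begin{definition}
A \emph{topological $P$-graph} is a small category $\Lambda$, with a locally compact Hausdorff topology on its morphisms and a continuous functor $d\colon\Lambda\to P$, such that, writing $\Lambda^p=d^{-1}(p)$:
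\begin{enumerate}[label=(\roman*)]
\item $\Lambda^0\coloneqq\Lambda^e$ is the set of identity morphisms, $r\colon\Lambda\to\Lambda^0$ is continuous, and $s\colon\Lambda\to\Lambda^0$ is a local homeomorphism; and
\item composition is a homeomorphism $\Lambda^p*\Lambda^q\to\Lambda^{pq}$ for all $p,q\in P$.
\end{enumerate}
Here $*$ denotes the fibre product over $s$ and $r$. A \emph{cocycle} is a continuous map $c\colon\Lambda*\Lambda\to\T$ satisfying $c(\lambda,\mu)c(\lambda\mu,\nu)=c(\lambda,\mu\nu)c(\mu,\nu)$ and $c(r(\lambda),\lambda)=c(\lambda,s(\lambda))=1$.
\end{definition}

We call $\Lambda$ \emph{proper} if every $r|_{\Lambda^p}$ is proper, and \emph{source-free} if every $r|_{\Lambda^p}$ is surjective. Over a quasi-lattice order, $\Lambda$ is \emph{compactly aligned} if $K\vee K'\coloneqq K\Lambda\cap K'\Lambda\cap\Lambda^{p\vee q}$ is compact for all compact $K\subseteq\Lambda^p$ and $K'\subseteq\Lambda^q$. Proper graphs have this property.

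If $d(\nu)\in pP$, we write $\nu=\nu(e,p)T^p(\nu)$ with $\nu(e,p)\in\Lambda^p$. A \emph{section function} is a function $u\in C_c(\Lambda^p)$ such that $s$ is injective on a neighbourhood of $\supp u$. Section functions span $C_c(\Lambda^p)$, and for each section function $f$ there is another that equals $1$ on $\supp f$.

\subsection{The boundary}

For $u\in C_c(\Lambda^p)$ and $b\in C_b(\Lambda)$, define $R_ub,S_ub\in C_b(\Lambda)$ by
\begin{equation}\label{eq:RS}
(R_ub)(\nu)=\begin{cases}u(\nu(e,p))\,b(T^p\nu)&\text{if }d(\nu)\in pP,\\0&\text{otherwise,}\end{cases}
\qquad
(S_ub)(\mu)=\sum_{\lambda\in\Lambda^pr(\mu)}u(\lambda)b(\lambda\mu).
\end{equation}
Let $\DD$ be the smallest $C^*$-subalgebra of $C_b(\Lambda)$ that contains $C_0(\Lambda^0)\circ r$ and is invariant under all $R_u$ and $S_u$. It contains $\chi_u\coloneqq R_u1$, since $\chi_u=R_u(a\circ r)$ when $a=1$ on $s(\supp u)$.

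Write $\DD=C_0(W)$. Evaluation is a continuous map $\Lambda\to W$ with dense range, which we suppress from the notation. Each $R_ub$ and $S_ub$ vanishes off $r^{-1}(K)$ for some compact $K\subseteq\Lambda^0$. Hence $C_0(\Lambda^0)\circ r$ contains an approximate identity for $\DD$, and $r$ extends to a continuous proper map $r\colon W\to\Lambda^0$.

\begin{lemma}\label{lem:action}
Composition extends to a continuous action $\Lambda*W\to W$, $(\lambda,x)\mapsto\lambda x$. For each $p$, it restricts to a homeomorphism of $\Lambda^p*W$ onto an open set $W^p$, whose inverse we denote by $x\mapsto(x(e,p),T^px)$. The formulas \eqref{eq:RS} hold on $W$, with the condition $d(\nu)\in pP$ replaced by $\nu\in W^p$. If $\Lambda$ is proper, then $W^p$ is also closed.
\end{lemma}

\begin{proof}
Since $s$ is open, $\Lambda*\Lambda$ is dense in $\Lambda*W$. Let $(\lambda_i,\mu_i)\to(\lambda,x)$ with $\mu_i\in\Lambda$, and let $u$ be a section function equal to $1$ near $\lambda$. For $b\in\DD$ we eventually have $b(\lambda_i\mu_i)=(S_ub)(\mu_i)$. So $\lambda_i\mu_i$ converges to a character $\lambda x$ with $b(\lambda x)=(S_ub)(x)$. It is nonzero because $r(\lambda_i)\to r(\lambda)$. The same $u$ serves for all nearby pairs, which gives continuity. The axioms for an action, and the identities $(R_ub)(\lambda x)=u(\lambda)b(x)$ and $\chi_u(\lambda x)=u(\lambda)$ for $\lambda\in\Lambda^p$ and $u\in C_c(\Lambda^p)$, follow by density.

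The map $u\mapsto\chi_u$ extends to a homomorphism $C_0(\Lambda^p)\to C_0(W)$. So there are an open set $W^p$ and a continuous map $x\mapsto x(e,p)$ from $W^p$ to $\Lambda^p$ such that $\chi_u(x)=u(x(e,p))$ on $W^p$, and $\chi_u=0$ elsewhere. For $\lambda\in\Lambda^p$ we have $\lambda x\in W^p$ and $(\lambda x)(e,p)=\lambda$. Conversely, each $y\in W^p$ is a limit of paths $\lambda_i\mu_i$ with $\lambda_i\to y(e,p)$ in $\Lambda^p$. If $u=1$ near $y(e,p)$, then eventually $b(\mu_i)=(R_ub)(\lambda_i\mu_i)$. As before, $\mu_i$ converges to a point $T^py$ with $b(T^py)=(R_ub)(y)$, and this point depends continuously on $y$. We have $y=y(e,p)T^py$ and $T^p(\lambda x)=x$.

The formula for $R_u$ on $W$ follows, since $R_ub$ is a multiple of some $\chi_{u'}$. The formula for $S_u$ holds because both sides are continuous. If $\Lambda$ is proper and $a\in C_c(\Lambda^0)$, then $u=a\circ r|_{\Lambda^p}$ has compact support. Thus $(a\circ r)1_{W^p}=\chi_u$ is continuous for all such $a$, and $W^p$ is closed.
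\end{proof}

\begin{definition}
For finite $F\subseteq G$, let $\Lambda_F$ be the open set of paths $\lambda$ such that $s(\lambda)$ is not in the closure of $\bigcup\{r(\Lambda^m):m\in P_{d(\lambda),F}\}$. The \emph{boundary} of $\Lambda$ is
\[
\bd\coloneqq\bigcap_F\overline{\Lambda_F}\subseteq W.
\]
\end{definition}

\begin{lemma}\label{lem:bd}
We have $r(\bd)=\Lambda^0$. For $(\lambda,x)\in\Lambda*W$, we have $\lambda x\in\bd$ if and only if $x\in\bd$.
\end{lemma}

\begin{proof}
Let $V\subseteq\Lambda^0$ be nonempty and open. Among the paths with range in $V$, choose $\lambda$ maximising $|\{g\in F:d(\lambda)\in gP\}|$, and put $n=d(\lambda)$. By maximality, the open set $s(V\Lambda^n)$ misses $r(\Lambda^m)$ for all $m\in P_{n,F}$, so $\lambda\in\Lambda_F$. Thus $r(\Lambda_F)$ is dense. Since $r\colon W\to\Lambda^0$ is proper, each of its compact fibres meets every $\overline{\Lambda_F}$. These sets decrease with $F$, so each fibre meets $\bd$.

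For $\lambda\in\Lambda^p$ we have $\lambda\mu\in\Lambda_{pF}$ if and only if $\mu\in\Lambda_F$. The second assertion now follows from Lemma~\ref{lem:action} and the openness of $s$.
\end{proof}

\subsection{Compactly aligned graphs}

\begin{prop}\label{prop:paths}
Suppose that $(G,P)$ is quasi-lattice ordered and $\Lambda$ is compactly aligned.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The functions $\chi_u$ span a dense subspace of $\DD$, and $W^p\cap W^q=W^{p\vee q}$. Hence $d(x)\coloneqq\bigcup\{pP^{-1}:x\in W^p\}$ belongs to $\Omega_e$, and $d(\lambda x)=d(\lambda)d(x)$. A point $x\in W$ is determined by the family $(x(e,p))_{p\in d(x)\cap P}$.
\item $\bd$ is the smallest closed set $Z\subseteq W$ with $r(Z)=\Lambda^0$ and $\Lambda Z\subseteq Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u\in C_c(\Lambda^p)$ and $u'\in C_c(\Lambda^q)$, and put $K=\supp u\vee\supp u'$. Each of $\chi_u\chi_{u'}$, $R_u\chi_{u'}$, and $S_u\chi_{u'}$ has the form $\chi_{u''}$, with $u''$ supported in the compact set $K$, $(\supp u)(\supp u')$, or $T^p(K)$, respectively. This gives density, and shows that $W^p\cap W^q\subseteq W^{p\vee q}$. The rest of (a) follows from Lemma~\ref{lem:action}.

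Let $Z$ be as in (b). For $\lambda\in\Lambda_F$, $q\in F\cap P$, and $u\in C_c(\Lambda^q)$, we have $\chi_u(\lambda\mu)=\chi_u(\lambda)$ for all $\mu\in s(\lambda)\Lambda$. As $\Lambda_F$ is open, $\chi_u(\lambda z)=\chi_u(\lambda)$ for all $z\in W$ with range $s(\lambda)$, and we may take $z\in Z$. By (a), every neighbourhood of a point of $\bd$ therefore meets $Z$. With Lemma~\ref{lem:bd}, this proves (b).
\end{proof}

\begin{remarks}\label{rem:paths}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item In Proposition~\ref{prop:paths}, every coherent family of initial segments indexed by a hereditary directed subset of $P$ converges in $W$. So $W$ is the space of all finite and infinite paths. For a compactly aligned topological $k$-graph it is Yeend's path space, and by \cite[Proposition~5.16]{CLSV} the minimality in (b) identifies $\bd$ with his boundary-path space.
\item If $\Lambda$ is a proper, source-free topological $k$-graph and $n=\bigvee(F\cup\{0\})$, then $\Lambda_F=\{\lambda:d(\lambda)\ge n\}$, and $\overline{\Lambda_F}=W^n$. So $\bd=\Lambda^\infty$, with the topology generated by the cylinder sets of open sets.
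\item Without compact alignment, $\bd$ has points that are not paths. For if $\bd\cap W^p\cap W^q\subseteq W^{p\vee q}$, then $K\vee K'$ is the image of the compact set $K\bd\cap K'\bd$ under $x\mapsto x(e,p\vee q)$.
\end{enumerate}
\end{remarks}

\section{The product systems and the main theorems}\label{sec:main}

\subsection{The product systems}

Fix a topological $P$-graph $\Lambda$ and a cocycle $c$. Let $X_p$ be the correspondence over $A=C_0(\Lambda^0)$ of the topological graph $(\Lambda^0,\Lambda^p,r,s)$. It is the completion of $C_c(\Lambda^p)$ for the inner product $\la f,f'\ra(v)=\sum_{\lambda\in\Lambda^pv}\overline{f(\lambda)}f'(\lambda)$. For $f\in X_p$ and $f'\in X_q$, put
\[
(ff')(\lambda\mu)=c(\lambda,\mu)f(\lambda)f'(\mu),\qquad(\lambda,\mu)\in\Lambda^p*\Lambda^q.
\]
For $c=1$ this induces an isomorphism $X_p\otimes_AX_q\cong X_{pq}$ \cite[Section~1]{Kat}. Multiplication by $c$ is a unitary bimodule map, and the cocycle identity gives associativity. So $X$ is a product system.

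Next, $\Gamma\coloneqq\Lambda*\bd$ is a topological $P$-graph with vertex space $\bd$, in which
\[
d(\lambda,x)=d(\lambda),\qquad s(\lambda,x)=x,\qquad r(\lambda,x)=\lambda x,\qquad(\lambda,\mu x)(\mu,x)=(\lambda\mu,x).
\]
The cocycle $c$ pulls back to $\Gamma$. We let $Y$ be the resulting product system over $B=C_0(\bd)$. By Lemma~\ref{lem:action}, $Y_p$ is the correspondence of the partially defined shift $T^p\colon\bd\cap W^p\to\bd$, and in this picture
\[
(ff')(x)=c\big(x(e,p),(T^px)(e,q)\big)f(x)f'(T^px).
\]
The formula $\alpha(f)(\lambda,x)=f(\lambda)$ defines a map $\alpha\colon X\to Y$ preserving products and inner products. It is injective by Lemma~\ref{lem:bd}.

\subsection{The main theorems}

\begin{theorem}\label{thm:main}
Let $P$ be a submonoid of a group, let $\Lambda$ be any topological $P$-graph, and let $c$ be a cocycle on $\Lambda$.
\begin{enumerate}[label=\textup{(\alph*)}]
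\item There is an injective homomorphism $\psi\colon\TT(X)\to\TT(Y)$ with $\psi\circ L_X=L_Y\circ\alpha$.
\item There is a grading-preserving isomorphism $\zeta\colon\OO(X)\to\OO(Y)$ with $\zeta\circ j_X=j_Y\circ\alpha$.
\item The map $\psi$ is surjective if and only if $r\colon\bd\to\Lambda^0$ is injective.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For a proper, source-free topological $k$-graph, $X$ and $Y$ are the product systems of \cite{AB}, by Remarks~\ref{rem:paths}(ii). Since $\Z^k$ is amenable, (a) and (b) then reduce to \cite[Theorem~4.6]{AB}.
\item Examples in which $\psi$ is not surjective are given in \cite[Remarks~4.7]{AB}, using KMS states. For proper, source-free topological $k$-graphs, (c) says that $\psi$ is surjective exactly when every vertex receives just one edge of each of the $k$ colours.
\item Since $\zeta$ preserves the gradings, the reduced covariance algebras are isomorphic too.
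\end{enumerate}
\end{remarks}

Now suppose that $(G,P)$ is quasi-lattice ordered and $\Lambda$ is compactly aligned. Multiplication by $u\in C_c(\Lambda^p)$ is a compact operator on $X_p$, and these operators contain an approximate identity for $\KK(X_p)$. Moreover, $\iota_p^{p\vee q}(u)\iota_q^{p\vee q}(u')$ is multiplication by an element of $C_c(\Lambda^{p\vee q})$. So $X$ is compactly aligned. The projections $\Gamma^p\to\Lambda^p$ are proper, so $\Gamma$, and hence $Y$, is compactly aligned as well. By Theorem~\ref{thm:main}(a), $L_Y\circ\alpha$ is Nica covariant. Since $\NT(Y)_e=\TT(Y)_e$, so is $i_Y\circ\alpha$, and it induces a homomorphism
\[
\psi^{\NT}\colon\NT(X)\to\NT(Y).
\]

\begin{theorem}\label{thm:NT}
Let $(G,P)$ be a countable quasi-lattice ordered group, and let $\Lambda$ range over the second-countable, compactly aligned topological $P$-graphs.
\begin{enumerate}[label=\textup{(\alph*)}]
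\item $\psi^{\NT}$ is injective for all source-free $\Lambda$ and all $c$ if and only if $G$ acts amenably on $\Omega^\circ$.
\item $\psi^{\NT}$ is injective for all $\Lambda$ and all $c$ if and only if $G$ acts amenably on $\Omega^\sharp$.
\end{enumerate}
In each case, if the action is not amenable, then there is a counterexample with $\Lambda$ proper and $c=1$.
\end{theorem}

\begin{cor}\label{cor:braid}
If $(G,P)$ is lattice ordered, then the conditions in Theorem~\ref{thm:NT}\textup{(a)} and \textup{(b)} are equivalent. For the braid groups $(B_n,B_n^+)$, they hold if and only if $n\le3$.
\end{cor}

\section{Enlarging a product system}\label{sec:enl}

In this section $X$ is an arbitrary product system over $P$. We consider the following property of a representation $t$ of $X$:
\begin{equation}\label{eq:Z}\tag{Z}
t(\eta)^*t(\xi)=0\quad\text{whenever $\eta\in X_p$, $n\notin pP$, and $\xi\in X_n$ is $\{p\}$-settled.}
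\end{equation}

\begin{lemma}\label{lem:word}
For each polynomial $w$ there is a finite set $F_w\subseteq G$ such that $t(w)t(\xi)=t(L(w)\xi)$ for all $F_w$-settled $\xi$ and all representations $t$ satisfying \eqref{eq:Z}.
\end{lemma}

\begin{proof}
Let $\eta\in X_p$ and $\xi\in X_n$. For $w=\eta$, take $F_w=\emptyset$. For $w=\eta^*$, take $F_w=\{p\}$: if $n\in pP$ the identity holds in every representation, and otherwise both sides vanish. For $w=w_1w_2$ with $w_2$ of degree $g$, take $F_{w_2}\cup g^{-1}F_{w_1}$, so that $L(w_2)\xi$ is $F_{w_1}$-settled. For linear combinations, take unions.
\end{proof}

\begin{prop}\label{prop:recog}
Let $t$ be a representation of $X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $t$ is injective and strongly covariant, then it satisfies \eqref{eq:Z}, and
\begin{align}
\|t(w)\|&=\sup\nolimits_\xi\|L(w)\xi\|&&\text{for all polynomials $w$ and finite }F\supseteq F_w,\label{eq:n1}\\
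\|z\|&=\sup\nolimits_\xi\|zt(\xi)\|&&\text{for all $g\in G$, $z\in C^*(t)_g$, and finite }F,\label{eq:n2}
\end{align}
where $\xi$ runs through the $F$-settled vectors of norm at most $1$.
\item Suppose that $t$ satisfies \eqref{eq:Z} and that, for each finite $F$, the only $z\in C^*(t)_e$ with $zt(\xi)=0$ for all $F$-settled $\xi$ is $z=0$. Then $t$ is strongly covariant.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take $\eta,\xi$ as in \eqref{eq:Z}, and $m\in P$. If $nm\in pP$, then $\xi X_m=0$. Otherwise $L(\eta)^*X_{nm}=0$. So $L(\eta)^*L(\xi)=0$, and \eqref{eq:sc} applied to $\xi^*\eta\eta^*\xi$ gives \eqref{eq:Z}. For $F\supseteq F_w$, the positive operator $L(w^*w)$ preserves each $X_n^F$, and Lemma~\ref{lem:word} gives
\[
\|t(w)\|^2\le\|L(w^*w)|_{X^F}\|=\sup\nolimits_\xi\|L(w)\xi\|^2=\sup\nolimits_\xi\|t(w)t(\xi)\|^2\le\|t(w)\|^2.
\]
This proves \eqref{eq:n1}, and \eqref{eq:n2} for $z=t(w)$ and large $F$. The supremum in \eqref{eq:n2} grows as $F$ shrinks, and is a seminorm bounded by $\|z\|$. So \eqref{eq:n2} holds in general.

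(b) Let $w$ have degree $e$, let $F\supseteq F_w$, and put $S=L(w^*w)|_{X^F}$. We may enlarge $F$ to contain $F_{w^*w}$. Since $S$ preserves each $X_n^F$, Lemma~\ref{lem:word} gives $f(t(w^*w))t(\xi)=t(f(S)\xi)$ for all $F$-settled $\xi$ and all one-variable polynomials $f$ with $f(0)=0$. By approximation this also holds for $f(\tau)=\max(\tau-\|S\|,0)$, for which $f(S)=0$. The hypothesis yields $f(t(w^*w))=0$, so $\|t(w)\|\le\|L(w)|_{X^F}\|$. As this holds for all large $F$, it holds for all $F$.
\end{proof}

\begin{lemma}\label{lem:two}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $z\in\OO(X)_g$ and $j(X_{gm})^*zj(X_m)=0$ for all $m\in P\cap g^{-1}P$, then $z=0$.
\item If $\eta\in X$, $m\in P$, and $\eta X_m=0$, then $j(\eta)\OO(X)_m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), consider the seminorm $\sup\|j(\xi')^*zj(\xi)\|$, taken over $m\in P\cap g^{-1}P$ and $\xi,\xi'$ in the unit balls of $X_m,X_{gm}$. It is bounded by $\|z\|$. For $z=j(w)$ it equals $\|z\|$, by Lemma~\ref{lem:word} and \eqref{eq:n1} with $\xi'$ a multiple of $L(w)\xi$. So it equals $\|z\|$ on all of $\OO(X)_g$.

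For (b), let $w$ have degree $m$, and let $\xi\in X_n$ be $F_w$-settled. Then $j(\eta)j(w)j(\xi)\in j(\eta X_{mn})$, which is zero because $X_{mn}=\clspan\,X_mX_n$. By \eqref{eq:n2}, $j(\eta)j(w)=0$.
\end{proof}

We call $X$ a \emph{subsystem} of a product system $Y$ if $X_p\subseteq Y_p$ for all $p$, with the same products and inner products. Note that condition (ii) below asks for no covariance of any kind.

\begin{theorem}\label{thm:enl}
Let $X$ be a subsystem of a product system $Y$ over $P$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an isomorphism $\zeta\colon\OO(X)\to\OO(Y)$ with $\zeta\circ j_X=j_Y|_X$.
\item $j_X$ extends to an injective representation $\theta$ of $Y$ in $\OO(X)$ with $\theta(Y_p)\subseteq\OO(X)_p$ for all $p$.
\end{enumerate}
In this case $\zeta$ preserves the gradings, and there is an injective homomorphism $\psi\colon\TT(X)\to\TT(Y)$ with $\psi\circ L_X=L_Y|_X$. The map $\psi$ is surjective if and only if $X=Y$.
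\end{theorem}

\begin{proof}
Assume (i). Then $\zeta$ intertwines the contractive projections onto the spectral subspaces, so it maps $\OO(X)_g$ onto $\OO(Y)_g$. Take $\theta=\zeta^{-1}\circ j_Y$.

Assume (ii), and note that $C^*(\theta)_g=\OO(X)_g$. We show that $\theta$ is strongly covariant. Let $\eta\in Y_p$, and let $\xi\in Y_n$ be $\{p\}$-settled with $n\notin pP$. The element $z=\theta(\eta)^*\theta(\xi)$ has degree $p^{-1}n$. If $m\in P$ and $p^{-1}nm\in P$, then $\xi X_m\subseteq\xi Y_m=0$, so $zj_X(X_m)=0$. By Lemma~\ref{lem:two}(a), $z=0$. Thus $\theta$ satisfies \eqref{eq:Z}. By Lemma~\ref{lem:two}(b) and the injectivity of $\theta$, a vector that is $F$-settled in $X$ is $F$-settled in $Y$. So \eqref{eq:n2} for $j_X$ gives the other hypothesis of Proposition~\ref{prop:recog}(b), and $\theta$ is strongly covariant.

Let $\hat\theta\colon\OO(Y)\to\OO(X)$ be the induced homomorphism. By \eqref{eq:n1} for $\theta$ and for $j_Y$, it is isometric on each $\OO(Y)_g$. In particular $\|j_Y(w)\|=\|j_X(w)\|$ for polynomials $w$ over $X$. So $j_Y|_X$ is strongly covariant, and induces $\zeta\colon\OO(X)\to\OO(Y)$ with $\hat\theta\circ\zeta=\mathrm{id}$. For $\eta\in Y_p$, the element $\zeta(\theta(\eta))-j_Y(\eta)$ lies in $\OO(Y)_p\cap\ker\hat\theta=0$. Hence $\zeta$ is onto, and (i) holds.

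For $\xi\in X$, the operators $L_Y(\xi)$ and $L_Y(\xi)^*$ preserve $\FF_X\subseteq\FF_Y$, and restrict to $L_X(\xi)$ and $L_X(\xi)^*$. So restriction is a surjective $*$-homomorphism $C^*(L_Y(X))\to\TT(X)$. If $T$ is in its kernel, then so is $T^*$, and the range of $T$ is orthogonal to $\FF_X$. But if $\eta\in Y_p$ is orthogonal to $X_p$, then $j_X(X_{pm})^*\theta(\eta)=0$ for all $m$, and Lemma~\ref{lem:two}(a) gives $\eta=0$. So $T=0$, and we let $\psi$ be the inverse of restriction.

Finally, suppose that $\psi$ is onto, and let $\eta\in Y_p$. Then $L_Y(\eta)$ preserves $\FF_X$, so $\eta a\in X_p$ for all $a\in X_e$. Since $j_X(X_e)$ contains an approximate identity for $\OO(X)$ and $\theta$ is isometric, $\eta$ is a limit of such vectors. So $X=Y$. The converse is clear.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We return to the product systems of Section~\ref{sec:main}. Pointwise multiplication gives an injective homomorphism $b\mapsto M_b$ from $C_b(\Lambda)$ to the adjointable operators on $\FF_X$, with $M_{a\circ r}=L(a)$.

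\begin{lemma}\label{lem:diag}
If $f$ and $u$ are section functions on $\Lambda^p$ with $u=1$ on $\supp f$, and $b\in C_b(\Lambda)$, then
\begin{equation}\label{eq:ML}
L(f)M_bL(f)^*=M_{R_{|f|^2}b},\qquad L(f)^*M_bL(f)=M_{S_{|f|^2}b},\qquad M_bL(f)=L(f)M_{S_ub}.
\end{equation}
For $b\in\DD$ we have $M_b\in\TT(X)_e$ and $\|[M_b]\|=\sup_{\bd}|b|$.
\end{lemma}

\begin{proof}
For $\xi\in\FF_X$ and $\lambda\in\Lambda^p$ we have
\[
(L(f)\xi)(\lambda\mu)=c(\lambda,\mu)f(\lambda)\xi(\mu),\qquad
(L(f)^*\xi)(\mu)=\sum_{\lambda'\in\Lambda^pr(\mu)}\overline{c(\lambda',\mu)f(\lambda')}\,\xi(\lambda'\mu).
\]
The sum has at most one nonzero term. So the values of $c$ cancel, and \eqref{eq:ML} follows. The functions $|f|^2$ span $C_c(\Lambda^p)$. Hence the $C^*$-algebra $\{b:M_b\in\TT(X)_e\}$ is invariant under all $R_u$ and $S_u$, and it contains $\DD$.

The ideal $\ker\phi_m$ consists of the functions vanishing on $r(\Lambda^m)$, so $X_n^F$ is the closure of $C_c(\Lambda_F\cap\Lambda^n)$. By \eqref{eq:n1} and continuity,
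\begin{equation}\label{eq:quot}
\|[T]\|=\inf_F\|T|_{X^F}\|\quad\text{for all }T\in\TT(X)_e.
\end{equation}
Thus $\|[M_b]\|=\inf_F\sup_{\Lambda_F}|b|$. This equals $\sup_{\bd}|b|$, because for $\varepsilon>0$ the sets $\overline{\Lambda_F}\cap\{|b|\ge\varepsilon\}$ are compact and decrease with $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $X$ as a subsystem of $Y$ through $\alpha$. We verify condition (ii) of Theorem~\ref{thm:enl}. By Lemma~\ref{lem:diag}, the formula $\theta_e(b|_{\bd})=[M_b]$ defines an injective homomorphism $B\to\OO(X)_e$ extending $j_X|_A$.

By a partition of unity on $\Lambda^p$, each element of $C_c(\Gamma^p)$ is a finite sum of functions $\eta$ whose support projects into an open set $V\subseteq\Lambda^p$ on which $s$ is injective. Such an $\eta$ equals $\alpha(f)b$, where $f\in C_c(V)$ is $1$ on the projection of $\supp\eta$, and $b(x)=\sum_{\lambda\in Vr(x)}\eta(\lambda,x)$. So
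\begin{equation}\label{eq:span}
Y_p=\clspan\{\alpha(f)b:f\text{ a section function on }\Lambda^p,\ b\in B\}.
\end{equation}
We have $(j_X(f)\theta_e(b))^*j_X(f')\theta_e(b')=\theta_e(\la\alpha(f)b,\alpha(f')b'\ra)$. Hence $\theta(\alpha(f)b)=j_X(f)\theta_e(b)$ defines linear maps $Y_p\to\OO(X)_p$ that respect inner products and extend $j_X$.

Let $f'$ and $u$ be section functions with $u=1$ on $\supp f'$, and let $b\in\DD$. Suppressing restriction to $\bd$, we have $b\,\alpha(f')=\alpha(f')S_ub$ in $Y$ by Lemma~\ref{lem:action}, and $\theta_e(b)j_X(f')=j_X(f')\theta_e(S_ub)$ by \eqref{eq:ML}. Therefore
\[
\theta(\alpha(f)b)\,\theta(\alpha(f')b')=j_X(ff')\theta_e((S_ub)b')=\theta\big(\alpha(f)b\,\alpha(f')b'\big).
\]
So $\theta$ is a representation, and Theorem~\ref{thm:enl} gives (a) and (b). It also shows that $\psi$ is onto if and only if $\alpha(X)=Y$. By \eqref{eq:span} this means that $\alpha(A)=B$, which holds exactly when the proper surjection $r\colon\bd\to\Lambda^0$ is injective.
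\end{proof}

\section{The universal Nica--Toeplitz algebras}\label{sec:NT}

In this section we prove Theorem~\ref{thm:NT} and Corollary~\ref{cor:braid}. We treat the two parts of the theorem together, writing $\Sigma=\Omega^\circ$ in case (a) and $\Sigma=\Omega^\sharp$ in case (b).

\subsection{Amenability is sufficient}

Let $\Lambda$ be second countable and compactly aligned, and in case (a) also source-free. Then $W$ is second countable.

\begin{lemma}\label{lem:kappa}
There is a Borel map $\kappa\colon W\setminus\bd\to\Sigma$ with $\kappa(\lambda x)=d(\lambda)\kappa(x)$.
\end{lemma}

\begin{proof}
The map $d\colon W\to\Omega_e$ is Borel, since $d^{-1}(\Omega_g)=W^{e\vee g}$.

In case (a) we take $\kappa=d$, so we must show that $d(x)\in\partial\Omega$ implies $x\in\bd$. Fix a finite set $F\ni e$, and a maximal $\omega\in\Omega$ with $\omega\cap F=d(x)\cap F$. For each $g\notin\omega$, some element of $\omega$ has no common upper bound with $g$, since otherwise $\bigcup_{h\in\omega}(g\vee h)P^{-1}$ would be a larger element of $\Omega$. So there is $n\in\omega$ that dominates $p\coloneqq\bigvee(F\cap\omega)$ and has no common upper bound with any element of $F\setminus\omega$. Then $P_{n,F}=\emptyset$. As $\Lambda$ is source-free, $x(e,p)$ extends to a path $\lambda_F\in\Lambda^n\subseteq\Lambda_F$. We have $\chi_u(\lambda_F)=\chi_u(x)$ for all $q\in F\cap P$ and $u\in C_c(\Lambda^q)$. By Proposition~\ref{prop:paths}, $\lambda_F\to x$ as $F$ grows, and so $x\in\bd$.

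In case (b), say that $y$ \emph{extends} $x$ if $d(x)\subseteq d(y)$ and $y(e,p)=x(e,p)$ for all $p\in d(x)\cap P$. This is a closed relation, being equivalent to $\chi_u(x)\le\chi_u(y)$ for all $u\ge0$. The set of points of $\bd$ extending $x$ is $\bigcap_px(e,p)\bd$, a decreasing intersection of nonempty compact sets. Let $K_x\subseteq\Omega_e$ be the closure of its image under $d$. If $x\notin\bd$, then each of these extensions lies in $W^q$ for some $q\notin d(x)$, and by compactness finitely many $q$ suffice. So every member of $K_x$ strictly contains $d(x)$. Put $\kappa(x)=(d(x),K_x)$. Equivariance follows from Lemma~\ref{lem:bd}.

To see that $\kappa$ is Borel, let $C\subseteq\Omega_e$ be clopen. Then $d^{-1}(C)$ is a Boolean combination of open sets, so it is $\sigma$-compact. Hence $\{x:K_x\cap C\ne\emptyset\}$ is $\sigma$-compact, being the projection of $\{(x,y):y\in\bd\cap d^{-1}(C),\ y\text{ extends }x\}$. The sets $\{K:K\cap C\neq\emptyset\}$ generate the Borel structure of the hyperspace.
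\end{proof}

Let $\pi$ be a faithful nondegenerate representation of $\NT(X)$ on $\HH$, and put $t=\pi\circ i_X$. Since $\NT(X)_e=\TT(X)_e$, we have a representation $b\mapsto\pi(M_b)$ of $C_0(W)$. We extend it to bounded Borel functions, and write it as $b\mapsto\pi(b)$. The identity $\pi(b)t(f)=t(f)\pi(S_ub)$ from \eqref{eq:ML} passes to bounded pointwise limits of sequences, so it holds for bounded Borel $b$. If $b(\lambda x)=b'(x)$ for all $(\lambda,x)\in\Lambda^p*W$, then $S_ub=b'$ wherever $\la f,f\ra\circ r\neq0$. For such $b$ and $b'$ we conclude that
\begin{equation}\label{eq:borel}
\pi(b)t(\xi)=t(\xi)\pi(b')\quad\text{for all }\xi\in X_p.
\end{equation}
In particular, $\HH_0\coloneqq\pi(1_{\bd})\HH$ reduces $\pi$.

\begin{lemma}\label{lem:H0}
The restriction of $\pi$ to $\HH_0$ factors through $\OO(X)$.
\end{lemma}

\begin{proof}
Let $J=\{T\in\TT(X)_e:[T]=0\}$. By \eqref{eq:quot} it suffices to show that $\pi(J)\HH_0=0$. The union of the sets $J\cap\mathcal B_F$ from Section~\ref{sub:ql} is dense in $J$, so fix a positive $T\in J\cap\mathcal B_F$.

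The fibre of $\FF_X$ at a vertex $v$ is $\ell^2(\Lambda v)$. For $S\in\TT(X)_e$, let $\Delta(S)(\lambda)$ be the diagonal entry at $\lambda$ of the operator induced by $S$ on $\ell^2(\Lambda s(\lambda))$. Then $\Delta$ is contractive, and $\Delta(L(f)L(f')^*)=\chi_{f\overline{f'}}$ for $f,f'\in C_c(\Lambda^q)$. So $\Delta$ takes values in $\DD$, and maps $L^{(q)}(\KK(X_q))$ into $C_0(W^q)$. Also $|\Delta(S)|\le\|S|_{X^{F'}}\|$ on $\Lambda_{F'}$ for every finite $F'$, so $\Delta(J)$ vanishes on $\bd$.

For $m\in F$, put $E_m=\{m^{-1}(m\vee q):q\in F,\ q\not\le m\}$ and $D_m=W\setminus\bigcup_{q\in E_m}W^q$. Let $f$ be a section function on $\Lambda^m$. By \eqref{eq:wick},
\[
S\coloneqq L(f)^*TL(f)=L(a)+\sum_{q\in E_m}L^{(q)}(k_q)
\]
for some $a\in A$ and $k_q\in\KK(X_q)$. Since $S\in J$ and $\Delta(S)=a\circ r$ on $D_m$, the function $a\circ r$ vanishes on $D_m\cap\bd$. By \eqref{eq:borel}, $\pi(1_{D_m})t(X_q)=0$ for $q\in E_m$. Hence $\pi(S)\pi(1_{D_m})\HH_0=0$. As $T\ge0$, it follows that $\pi(T)t(f)\pi(1_{D_m})\HH_0=0$.

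By \eqref{eq:borel} and \eqref{eq:ML}, $t(f)\pi(1_{D_m})t(f)^*=\pi(1_{\Lambda^mD_m}\chi_{|f|^2})$. Letting $f$ vary, we see that $\pi(T)$ vanishes on $\pi(1_{\Lambda^mD_m})\HH_0$. Finally, each $x\in W$ lies in $\Lambda^mD_m$ for $m=\bigvee(F\cap d(x))$. So $\pi(T)\HH_0=0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:NT}]
Suppose that $G$ acts amenably on $\Sigma$, and let $\pi_1$ be the restriction of $\pi$ to $\HH_1=\HH_0^\perp$. For $f\in C_b(\Sigma)$ put $Q(f)=\pi_1(f\circ\kappa)$. By Lemma~\ref{lem:kappa} and \eqref{eq:borel},
\[
Q(f)\pi_1(T)=\pi_1(T)Q(g^{-1}\cdot f)\quad\text{for }T\in\NT(X)_g.
\]
Let $l$ be the left regular representation of $G$. By Fell absorption \cite[Proposition~18.4]{Exel}, the maps $T\mapsto\pi_1(T)\otimes l_g$ extend to a representation of $\TT(X)$. Take $a_i$ as in Theorem~\ref{thm:AD}(i), and define contractions $V_i\colon\HH_1\to\HH_1\otimes\ell^2(G)$ by $V_i\xi=\sum_hQ(a_i(h))\xi\otimes\delta_h$. Then
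\[
V_i^*(\pi_1(T)\otimes l_g)V_i=\pi_1(T)\,Q\Big(\sum_h(g^{-1}\cdot a_i(gh))a_i(h)\Big)\longrightarrow\pi_1(T)
\]
strongly. Applying this to finite sums of homogeneous elements shows that $\pi_1$ factors through $\TT(X)$.

Now let $z\in\ker\psi^{\NT}$. By Theorem~\ref{thm:main}(a) and (b), the images of $z$ in $\TT(X)$ and in $\OO(X)$ vanish. So $\pi(z)$ vanishes on $\HH_1$, and by Lemma~\ref{lem:H0} on $\HH_0$. Hence $z=0$.
\end{proof}

\subsection{Amenability is necessary}

For $\sigma\in\Omega^\circ$, put $\omega(\sigma)=\sigma$ and $\hat\omega(\sigma)=G$. For $\sigma=(\omega,K)\in\Omega^\sharp$, put $\omega(\sigma)=\omega$ and $\hat\omega(\sigma)=\bigcup K$. In both cases $\omega(\sigma)\subseteq\hat\omega(\sigma)$ are hereditary subsets of $G$ that depend equivariantly on $\sigma$. The sets
\[
\Sigma_0\coloneqq\{\sigma:e\in\omega(\sigma)\}\subseteq\Sigma_1\coloneqq\{\sigma:e\in\hat\omega(\sigma)\}
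\]
are clopen, each is mapped into itself by $P$, and $g\Sigma_0\cap h\Sigma_0=(g\vee h)\Sigma_0$.

We call a compact open set $V\subseteq\Sigma_0$ \emph{small} if there is a finite set $E\subseteq P$ with the following property: for all $\sigma\in V$, we have $E\cap\omega(\sigma)=\emptyset$, and each $n\in\hat\omega(\sigma)\cap P$ has a common upper bound in $\hat\omega(\sigma)$ with some element of $E$. Compact open subsets of small sets are small.

\begin{lemma}\label{lem:small}
The translates of small sets cover $\Sigma$. If $V$ is small, $p\in P$, and $V\subseteq p\Sigma_0$, then $p^{-1}V$ is small.
\end{lemma}

\begin{proof}
A point of $\Omega^\circ$ has a neighbourhood in $\Omega^\circ$ of the form $gV$, where $V=\Omega_e\setminus\bigcup_{q\in E}\Omega_q$ and $E\subseteq P$ is finite. Each $n\in P$ belongs to a maximal element of $\Omega$. This element is not in $V$, so it meets $E$. Hence $V$ is small.

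Given $(\omega,K)\in\Omega^\sharp$, translate so that $e\in\omega$. Each member of $K$ meets $P\setminus\omega$, and by compactness some finite $E\subseteq P\setminus\omega$ meets them all. These conditions on $(\omega,K)$ are open, and the members of $K$ are directed. So $(\omega,K)$ has a small neighbourhood.

For the second assertion, replace $E$ by $\{p^{-1}(p\vee q):q\in E\}$.
\end{proof}

Let $M=C_0(\Sigma)^{**}$ act in standard form on a Hilbert space $\HH$ \cite{Haa}. Then $M'=M$, and the action of $G$ on $M$ is implemented by a unitary representation $U$. Let $N=\ell^\infty(G,M)$ with the diagonal action, containing $M$ as the constant functions. Fix a separable, unital, $G$-invariant $C^*$-subalgebra $C(Z_1)\subseteq N$, and write $C(Z_0)=C(Z_1)\cap M$. This gives an equivariant surjection $Z_1\to Z_0$ of compact metrisable spaces.

We build a graph whose vertices over $\Sigma_0$ see only $Z_0$, but whose boundary points over small sets see $Z_1$. Put
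\[
\Lambda^0\coloneqq(\Sigma_0\times Z_0)\sqcup\big((\Sigma_1\setminus\Sigma_0)\times Z_1\big).
\]
This is the image of $\Sigma_1\times Z_1$ under a continuous proper surjection. Since $P\Sigma_0\subseteq\Sigma_0$, the diagonal action of $P$ descends to an action on $\Lambda^0$ by continuous proper maps. These maps are surjective in case (a), where $\Sigma_1=\Sigma$. Let $\Lambda=P\times\Lambda^0$, with
\[
d(p,v)=p,\qquad s(p,v)=v,\qquad r(p,v)=pv,\qquad(p,qv)(q,v)=(pq,v).
\]
Then $\Lambda$ is a second-countable proper topological $P$-graph, and it is source-free in case (a).

\begin{prop}\label{prop:extend}
If $\psi^{\NT}$ is injective for this graph and $c=1$, then there is a unital completely positive map $\Phi\colon C(Z_1)\to B(\HH)$ that restricts to the inclusion on $C(Z_0)$ and satisfies $\Phi(g\cdot\gamma)=U_g\Phi(\gamma)U_g^*$ for all $g\in G$.
\end{prop}

\begin{proof}
\emph{Step 1: a representation of $\NT(X)$.} Define $\pi_0\colon A\to M$ by restricting to $\Sigma_0\times Z_0$ and applying the multiplication map $C_0(\Sigma_0)\otimes C(Z_0)\to M$. For $q\in P$ and $a\in A$ we have
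\begin{equation}\label{eq:pi0}
U_q^*\pi_0(a)U_q1_{\Sigma_0}=\pi_0(a\circ q).
\end{equation}
Write $\delta_pa\in X_p$ for the function $(p,v)\mapsto a(v)$. Then $X_p=\delta_pA$ and $(\delta_pa)(\delta_qa')=\delta_{pq}((a\circ q)a')$. By \eqref{eq:pi0}, $t(\delta_pa)=U_p\pi_0(a)$ defines a representation of $X$. Identifying $\KK(X_p)$ with $A$, we have $\iota_p^{pq}(a)=a\circ q$ and $t^{(p)}(a)=U_p\pi_0(a)U_p^*\in M1_{p\Sigma_0}$. So \eqref{eq:pi0} gives $t^{(p)}(a)1_{m\Sigma_0}=t^{(m)}(\iota_p^m(a))$ for $p\le m$. Since $1_{p\Sigma_0}1_{q\Sigma_0}=1_{(p\vee q)\Sigma_0}$, the representation $t$ is Nica covariant.

Regard $\NT(X)$ as a subalgebra of $\NT(Y)$. By Arveson's theorem, the homomorphism induced by $t$ extends to a completely positive contraction $\Psi\colon\NT(Y)\to B(\HH)$. Its multiplicative domain contains $\NT(X)$.

\emph{Step 2: recovering $Z_1$ on the boundary.} Suppose that $x\in\bd\cap W^p$ and $x(e,p)=(p,v)$, where $v=(\sigma,z)\in(\Sigma_1\setminus\Sigma_0)\times Z_1$. Put $\beta(x)=pz\in Z_1$. If $x(e,pq)=(pq,v')$, then $v=qv'$, so $v'$ does not lie over $\Sigma_0$ either, and it gives the same value. As $d(x)$ is directed, $\beta(x)$ is independent of $p$. The map $\beta$ is continuous on its open domain, and $\beta(\lambda x)=d(\lambda)\beta(x)$. If $r(x)\in\Sigma_0\times Z_0$, then $\beta(x)$ lifts the second coordinate of $r(x)$.

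We claim that $\beta(x)$ is defined whenever $x\in\bd$ and $r(x)\in V\times Z_0$ with $V$ small. Let $E$ be as in the definition of smallness. Suppose that $(n,v)\in\Lambda_E$ has range over $\sigma\in V$. Then $n\in\hat\omega(\sigma)$, so there are $p\in E$ and $m\in P$ with $p\le nm\in\hat\omega(\sigma)$. Hence $v\in r(\Lambda^m)$, and the definition of $\Lambda_E$ forces $p\le n$. Now $x$ is a limit of such paths, and $\bigcup_{p\in E}W^p$ is closed by Lemma~\ref{lem:action}. So $x\in W^p$ for some $p\in E$. Since $V\cap p\Sigma_0=\emptyset$, the source of $x(e,p)$ does not lie over $\Sigma_0$, which proves the claim.

For small $V$ we thus have a homomorphism $b_V\colon C(Z_1)\to B$, where $b_V(\gamma)=\gamma\circ\beta$ on the compact open set $r^{-1}(V\times Z_0)$, and $b_V(\gamma)=0$ elsewhere. Put $\Phi_V=\Psi\circ i_Y\circ b_V$. For $\gamma\in C(Z_0)$ we have $b_V(\gamma)=\alpha(1_V\otimes\gamma)$, so $\Phi_V(\gamma)=1_V\gamma$. Using the multiplicative domain, we get
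\begin{equation}\label{eq:restrict}
1_{V'}\Phi_V(\gamma)=\Phi_V(\gamma)1_{V'}=\Phi_{V'}(\gamma)
\end{equation}
for all $\gamma\in C(Z_1)$ and all compact open $V'\subseteq V$.

\emph{Step 3: gluing.} Let $V\subseteq p\Sigma_0$ be small, with $p\in P$, and put $\xi=\delta_p(1_{p^{-1}V}\otimes1)$. The equivariance of $\beta$ gives $b_V(\gamma)\alpha(\xi)=\alpha(\xi)b_{p^{-1}V}(p^{-1}\cdot\gamma)$ in $Y_p$. Since $t(\xi)=U_p1_{p^{-1}V}=1_VU_p$, applying $\Psi\circ i_Y$ yields the case $g=p$ of
\begin{equation}\label{eq:translate}
\Phi_V(\gamma)=U_g\Phi_{g^{-1}V}(g^{-1}\cdot\gamma)U_g^*.
\end{equation}
In fact \eqref{eq:translate} holds whenever $V$ and $g^{-1}V$ are both small. For if $V\ne\emptyset$, then $p=e\vee g$ exists, $V\subseteq p\Sigma_0$, and $g^{-1}V\subseteq q\Sigma_0$ with $q=g^{-1}p\in P$. We then compare the identities for $(V,p)$ and $(g^{-1}V,q)$.

So \eqref{eq:translate} defines $\Phi_V$ unambiguously for every translate $V$ of a small set, and \eqref{eq:restrict} and \eqref{eq:translate} hold for all of these. By Lemma~\ref{lem:small}, $\Sigma$ is a countable disjoint union of such translates $V_i$, and $\sum_i1_{V_i}=1$ in $M$. The strong sum $\Phi=\sum_i\Phi_{V_i}$ is unital and completely positive, and restricts to the inclusion on $C(Z_0)$. By \eqref{eq:restrict} it is independent of the partition, and so by \eqref{eq:translate} it is equivariant.
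\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:NT}]
Suppose that $\psi^{\NT}$ is injective for all the graphs just constructed, with $c=1$. The algebras $C(Z_1)$ form a directed family with union $N$. A point-ultraweak cluster point of the maps in Proposition~\ref{prop:extend} is an equivariant unital completely positive map $\Phi\colon N\to B(\HH)$ that is the identity on $M$. Its multiplicative domain contains $M$, and $N$ is commutative, so $\Phi(N)\subseteq M'=M$. By Theorem~\ref{thm:AD}, $G$ acts amenably on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:braid}]
In a lattice-ordered group, $\partial\Omega=\{G\}$. So $(\omega,K)\mapsto\omega$ and $\omega\mapsto(\omega,\{G\})$ are continuous equivariant maps between $\Omega^\sharp$ and $\Omega^\circ$. Amenability pulls back along such maps, which gives the first assertion.

The pairs $(B_n,B_n^+)$ are lattice ordered (see \cite{CL}), and $B_n$ is amenable for $n\le2$. For $P=B_3^+$, the kernel of the boundary quotient of the reduced semigroup $C^*$-algebra $C_r^*(P)=1_{\Omega_e}(C_0(\Omega)\rtimes_rG)1_{\Omega_e}$ is nuclear; see \cite{LOS} and \cite[Corollary~7.16]{Li}. This kernel contains, as an ideal, the full corner $1_{\Omega_e}(C_0(\Omega^\circ)\rtimes_rG)1_{\Omega_e}$ of $C_0(\Omega^\circ)\rtimes_rG$. So the action on $\Omega^\circ$ is amenable by Theorem~\ref{thm:AD}.

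For $n\ge4$, let $H\cong B_3$ be the subgroup generated by the first two Artin generators $\tau_1,\tau_2$, and put $\omega=H(B_n^+)^{-1}$. Every finite subset of $H$ is dominated by a power of $\tau_1\tau_2\tau_1$, so $\omega\in\Omega$. Equal positive words involve the same generators, so $\tau_3\notin\omega$. Thus $\omega\in\Omega^\circ$ is fixed by the nonamenable group $H$, and the action is not amenable.
\end{proof}

\end{document}
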